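\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bk}{\mathbf{k}}

\title[Reconstruction of Principal Torus Bundles]{A Direct Approach to the Reconstruction Theorem for Noncommutative Principal Torus Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L87, 55R10 (primary), 46H05 (secondary)}

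\begin{document}

\begin{abstract}
Wagner calls a dynamical system $(A,\T^n,\alpha)$ a noncommutative principal torus bundle if suitable smooth localizations of $A$ contain a unit in every isotypic component. His Reconstruction Theorem says that for $A=C^\infty(P)$ these systems are the classical principal torus bundles. We give a short proof which computes neither the localized algebra nor its spectrum: one direction uses a single character, and the other an explicit unit. The compactness hypothesis on $P$ turns out to be unnecessary, while a reality condition left implicit in the original proof cannot be dropped. Independently, we give short proofs of the accompanying localization and covering theorems for algebra bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A manifold can be recovered from its algebra of smooth functions, and Noncommutative Geometry uses this fact to carry geometric notions over to more general algebras. Every such translation has to pass one test: for an algebra of functions it must return the notion one started with. For principal bundles several translations are in use. Hopf--Galois extensions and free actions on $C^*$-algebras express the freeness of the group action (cf.\ \cite{BDH17}), and Echterhoff, Nest and Oyono-Oyono \cite{ENOO09} study a class of $C^*$-algebra bundles modelled on torus bundles. Wagner \cite{Wa13} starts from local triviality. His trivial objects are those of \cite{Wa12a}:

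\begin{definition}\label{trivial}
(Trivial bundles). A (smooth) dynamical system $(A,\T^n,\alpha)$ is a \emph{(smooth) trivial noncommutative principal $\T^n$-bundle} if for every $\bk\in\mathbb{Z}^n$ there is a unit of $A$ in
\[
A_\bk:=\{a\in A:\ \alpha(g)a=g^\bk a\text{ for all }g\in\T^n\},\qquad g^\bk:=g_1^{k_1}\cdots g_n^{k_n}.
\]
\end{definition}

Restriction to an open subset of the base is replaced by the passage to
\[
A_{\{z\}}:=C^\infty(\R,A)\big/\,\overline{\langle 1-tz\rangle},
\]
where $z$ is central and invariant. A noncommutative principal $\T^n$-bundle is a system which becomes trivial in sufficiently many of these localizations (Definition \ref{ncp}). The main theorem of \cite{Wa13} says that this notion passes the test:

\begin{theo}
Let $P$ be a manifold. A smooth dynamical system $(C^\infty(P),\T^n,\alpha)$ is a smooth noncommutative principal $\T^n$-bundle if and only if it comes from a principal $\T^n$-bundle with total space $P$.
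\end{theo}

This is \cite[Theorem 8.11]{Wa13}, where the ``only if'' part assumes that $P$ is compact. One point in the definition needs care. Since $t$ is real, the element $z$ must take a nonzero \emph{real} value at the character under consideration. The original proof uses this tacitly, and without it the theorem is false (Example \ref{sphere}).

The proof in \cite{Wa13}, which is the only one we know of, first determines the localized objects. For one direction it computes the spectrum of $A_{\{z\}}$ by means of Grothendieck's description of $C^\infty(\R,A)$ as a completed tensor product, and it identifies the spectrum of the fixed point algebra with $P/\T^n$. For the other direction it identifies $A_{\{z\}}$ with the functions on $\{z\neq0\}$. That step rests on regular values, Hadamard's lemma, partitions of unity and the Open Mapping Theorem, and it is combined with Whitney's theorem on zero sets.

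We show that all these steps can be omitted. A point $p$ gives \emph{one} character of $A_{\{z\}}$, and this character already forces the stabilizer of $p$ to be trivial. Conversely, multiplying a local trivialization by a cut-off function $z$ gives global functions $u_\bk\in A_\bk$ with
\[
u_\bk u_{-\bk}=z^2 .
\]
These are units in \emph{any} algebra in which $z$ is a unit. Finally, the localized action is smooth for a formal reason. Apart from elementary facts about manifolds, we quote only the exponential law and the Quotient Theorem, both of which the original proof also uses.

Several ingredients have earlier sources. The stabilizer argument is Wagner's (cf.\ \cite{Wa12a} and \cite[Section 3]{Wa12b}). The recovery of a smooth action from $\alpha$ and the use of cut-off equivariant functions appear in \cite[Sections 2 and 4]{Wa12b}. Trivializing by inverting a product of dual sections is a standard device for line bundles in algebraic geometry; for related results on Hopf--Galois extensions see Rumynin \cite{Ru97}. Our contribution is to apply these ideas directly to the quotient that defines $A_{\{z\}}$.

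Section \ref{secloc} shows that localization preserves smoothness of actions, and Section \ref{secspec} recalls the characters of $C^\infty(M)$. Section \ref{secrec} proves the theorem. These three sections contain the whole argument.

Sections \ref{secsections} and \ref{seccover} treat two further theorems of \cite{Wa13}, which are no longer needed for reconstruction but have their own interest. The first identifies localization of sections of an algebra bundle with restriction. We prove it by writing down the inverse map, and we need no Fr\'echet hypothesis. The second describes the spectrum of an algebra of sections as a finite covering.

The appendix states the exponential law. No result of \cite{Wa13} is used in any proof.

\section*{Preliminaries and Notations}

Manifolds are smooth, Hausdorff, second countable and, unless stated otherwise, finite-dimensional. Algebras are complex, associative and unital. Locally convex spaces are Hausdorff, and locally convex algebras have jointly continuous multiplication. The spectrum $\Gamma_A$ is the set of all characters $A\to\C$, continuous or not, with the topology of pointwise convergence. We write $\delta_m$ for evaluation at $m$.

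A map $\phi$ between open subsets of locally convex spaces is \emph{smooth} if it is continuous and all iterated directional derivatives $d^r\phi(x;v_1,\dots,v_r)$ exist and are jointly continuous. Spaces of smooth functions carry the topology of uniform convergence of all derivatives on compact sets. A \emph{(smooth) dynamical system} $(A,G,\alpha)$ is a continuous (smooth) action of a Lie group $G$ on a locally convex algebra $A$ by automorphisms. We denote by $Z$ the algebra of central $G$-invariant elements of $A$. Numbered references to \cite{Wa13} follow the arXiv version.

We use the \emph{Quotient Theorem} in the following form \cite[Theorem 1.11.4]{DK00}: if a compact Lie group $G$ acts smoothly and freely on a manifold $P$, then $P/G$ has a unique smooth structure for which the orbit map $\pr:P\to P/G$ is a principal $G$-bundle.

\section{Localized Dynamical Systems}\label{secloc}

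In this section we recall Wagner's localization and check that it preserves smoothness of actions.

\begin{definition}\label{loc}
(Smooth localization). Let $A$ be a locally convex algebra and $a_1,\dots,a_\ell\in A$. Then $A_{\{a_1,\dots,a_\ell\}}$ is the quotient of $C^\infty(\R^\ell,A)$ by the closed two-sided ideal generated by the functions $t\mapsto 1-t_ja_j$. We write $\pi(F)=[F]$ for the class of $F$, and we regard elements of $A$ as constant functions. In particular, $[tz]=1$ in $A_{\{z\}}$.
\end{definition}

\begin{lemma}\label{smooth}
Let $(A,G,\alpha)$ be a smooth dynamical system and $z\in Z$. Then
\[
\alpha_{\{z\}}(g,[F]):=g.[F]:=[\alpha(g)\circ F]
\]
defines a smooth dynamical system $(A_{\{z\}},G,\alpha_{\{z\}})$.
\end{lemma}

\begin{proof}
(i) Put $B:=C^\infty(\R,A)$. The map $(g,F,t)\mapsto\alpha(g)(F(t))$ is smooth, so the action $\beta(g,F):=\alpha(g)\circ F$ on $B$ is smooth by Lemma \ref{exp}. This action is by automorphisms which fix $1-tz$. Hence it descends to $A_{\{z\}}$.

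(ii) In a chart of $G$, the map $Q:=\id\times\pi$ is the restriction of a continuous open linear surjection, and $\alpha_{\{z\}}\circ Q=\pi\circ\beta$ is smooth. By linearity, the difference quotients of $\alpha_{\{z\}}$ at $Qx$ in the direction $Qv$ are those of $\pi\circ\beta$ at $x$ in the direction $v$. Inductively, all derivatives of $\alpha_{\{z\}}$ exist and satisfy
\[
d^r\alpha_{\{z\}}(Qx;Qv_1,\dots,Qv_r)=d^r(\pi\circ\beta)(x;v_1,\dots,v_r),\qquad r\geq0.
\]
They are continuous because $Q\times\dots\times Q$ is an open surjection.
\end{proof}

Step (ii) is the usual argument for differentiating on a quotient space (cf.\ \cite{BGN04}).

\section{The Spectrum of $C^\infty(M)$}\label{secspec}

The following facts are classical (cf.\ \cite[Problem 1-C]{MS74}). We include the proof for completeness.

\begin{lemma}\label{char}
For a manifold $M$, the following assertions hold:
\begin{itemize}
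\item[(a)] Every character of $C^\infty(M)$ equals $\delta_m$ for a unique $m\in M$.
\item[(b)] A map $\phi$ from a topological space (a manifold) to $M$ is continuous (smooth) if $f\circ\phi$ is continuous (smooth) for all $f\in C^\infty(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi$ be a character and $h:M\to\R$ a proper smooth function. Then $f_0:=h-\chi(h)$ lies in $\ker\chi$ and has a compact zero set. If $\ker\chi$ had no common zero, compactness would give $f_1,\dots,f_r\in\ker\chi$ such that $f_0,\dots,f_r$ have no common zero. Then $\sum_j\bar f_jf_j$ would be a unit in $\ker\chi$, which is impossible. So all functions $f-\chi(f)$ vanish at some point $m$, that is, $\chi=\delta_m$. Bump functions show that $m$ is unique.

(b) By means of bump functions, the sets $\{f\neq0\}$ form a basis of the topology of $M$, and the coordinates of any chart agree near a given point with functions in $C^\infty(M)$. The first fact gives continuity, and the second then gives smoothness.
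\end{proof}

\section{Proof of the Reconstruction Theorem}\label{secrec}

We now state the definition precisely and prove the main theorem. Afterwards we explain the reality condition and note a consequence for noncommutative algebras.

\begin{definition}\label{ncp}
(Noncommutative principal torus bundles; cf.\ \cite[Definition 8.2]{Wa13}). A smooth dynamical system $(A,\T^n,\alpha)$ is a \emph{smooth noncommutative principal $\T^n$-bundle} if for every $\chi\in\Gamma_Z$ there is $z\in Z$ with $\chi(z)\in\R\setminus\{0\}$ such that $(A_{\{z\}},\T^n,\alpha_{\{z\}})$ is a smooth trivial noncommutative principal $\T^n$-bundle.
\end{definition}

\begin{theorem}\label{main}
\emph{(Reconstruction Theorem).} Let $P$ be a manifold, not necessarily compact, and let $A:=C^\infty(P)$.
\begin{itemize}
\item[(a)] If $(A,\T^n,\alpha)$ is a smooth noncommutative principal $\T^n$-bundle, then the formula $\delta_{\sigma(p,g)}=\delta_p\circ\alpha(g)$ defines a principal bundle $(P,P/\T^n,\T^n,\pr,\sigma)$.
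\item[(b)] If $(P,M,\T^n,q,\sigma)$ is a principal bundle, then $(\alpha(g)f)(p):=f(\sigma(p,g))$ defines a smooth noncommutative principal $\T^n$-bundle $(A,\T^n,\alpha)$. The localizing elements $z$ can be chosen real-valued.
\end{itemize}
\end{theorem}

\begin{proof}
We write $p.g$ for $\sigma(p,g)$.

(a) By Lemma \ref{char}(a), $\sigma$ is a well-defined action with $f(p.g)=(\alpha(g)f)(p)$ for all $f\in A$. The right-hand side is smooth in $(p,g)$ by Lemma \ref{exp}, so $\sigma$ is smooth by Lemma \ref{char}(b). In view of the Quotient Theorem, it remains to show that $\sigma$ is free.

Suppose that $p.g=p$. Choose $z$ as in Definition \ref{ncp} for the character $\delta_p|_Z$, and put $r:=1/z(p)\in\R$. The continuous character $F\mapsto F(r)(p)$ of $C^\infty(\R,A)$ annihilates $1-tz$. It therefore induces a character $\varepsilon$ of $A_{\{z\}}$, and
\[
\varepsilon(g.[F])=F(r)(p.g)=F(r)(p)=\varepsilon([F]).
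\]
For each $\bk$ there is a unit $a\in(A_{\{z\}})_\bk$, and so
\[
g^\bk\varepsilon(a)=\varepsilon(g.a)=\varepsilon(a)\neq0.
\]
Thus $g^\bk=1$ for all $\bk\in\mathbb{Z}^n$, which means $g=1$.

(b) The map $(g,f,p)\mapsto f(p.g)$ is smooth, so $\alpha$ is smooth by Lemma \ref{exp}. All its localizations are then smooth by Lemma \ref{smooth}.

Let $\chi\in\Gamma_Z$. By Lemma \ref{char}(a), the character $f\mapsto\chi(f\circ q)$ of $C^\infty(M)$ is evaluation at some $m\in M$. A bundle chart over a neighbourhood $U$ of $m$ gives a smooth map $\tau:q^{-1}(U)\to\T^n$ with $\tau(p.g)=\tau(p)g$. Choose a real function $\varphi\in C^\infty(M)$ with $\supp\varphi\subseteq U$ and $\varphi(m)=1$, and put
\[
z:=\varphi\circ q,\qquad u_\bk:=z\,\tau^\bk\quad\text{(extended by zero to $P$)}.
\]
Then $z\in Z$ and $\chi(z)=1$. Each $u_\bk$ is smooth, since it vanishes outside the closed set $q^{-1}(\supp\varphi)\subseteq q^{-1}(U)$. Moreover, $u_\bk\in A_\bk$ and $u_\bk u_{-\bk}=z^2$. Hence
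\[
[u_\bk]\,[t^2u_{-\bk}]=[tz]^2=1,
\]
so $[u_\bk]$ is a unit in $(A_{\{z\}})_\bk$.
\end{proof}

The printed definition in \cite{Wa13} asks only that $\chi(z)\neq0$. The proof given there, however, evaluates functions of the real variable $t$ at $1/\chi(z)$ (cf.\ \cite[Theorem 3.14 and Proposition 8.9]{Wa13}), and so it presupposes that $\chi(z)$ is real. Part (b) above holds under either reading. For part (a) the condition is necessary:

\begin{example}\label{sphere}
(The reality condition). Let $P:=\{(u,h)\in\C\times\R:|u|^2+h^2=1\}$, with $\T$ acting by $(u,h).g=(ug,h)$. The function $z:=1+ih$ is a unit of $Z$, so $\chi(z)\neq0$ for every $\chi\in\Gamma_Z$. On $\R\times P$, the function $1-tz$ vanishes exactly where $t=1$ and $h=0$, and there $|u|=1$. Consequently
\[
w:=|u|^2+|1-tz|^2
\]
is a unit of $C^\infty(\R,A)$, and $[u][\bar u]=[w]$ in $A_{\{z\}}$. Thus $[u]^k$ is a unit in $(A_{\{z\}})_k$ for every $k\in\mathbb{Z}$. The localization is smooth by Lemma \ref{smooth}. It is nonzero, since evaluation at $t=1$ and a point of the equator is a character of it. Nevertheless, the action fixes both poles.
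\end{example}

\begin{remark}
(A complex parameter). One may instead keep the condition $\chi(z)\neq0$ and let $t$ range over $\C$ in Definition \ref{loc}. The proofs of Lemma \ref{smooth} and Theorem \ref{main} then apply without change.
\end{remark}

\begin{corollary}
Let $(P,M,\T^n,q,\sigma)$ be a principal bundle and $(A,\T^n,\alpha)$ a smooth dynamical system. Suppose there is an equivariant unital homomorphism $j:C^\infty(P)\to A$ such that $j(f\circ q)$ is central for all $f\in C^\infty(M)$. Then $(A,\T^n,\alpha)$ is a smooth noncommutative principal $\T^n$-bundle.
\end{corollary}

\begin{proof}
Given $\chi\in\Gamma_Z$, construct $z$ and $u_\bk$ as above from the character $f\mapsto\chi(j(f\circ q))$. Then $\chi(j(z))=1$, and $[t^2j(u_{-\bk})]$ is a two-sided inverse of $[j(u_\bk)]$ in $A_{\{j(z)\}}$. The localized action is smooth by Lemma \ref{smooth}.
\end{proof}

With $j(f)=f\cdot1$, this covers the pull-back bundles and the trivial equivariant algebra bundles of \cite[Section 8, Examples 3 and 4]{Wa13}. The fibre need not be Fr\'echet or have trivial center.

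\section{Localization of Sections as Restriction}\label{secsections}

The aim of this section is a short proof of \cite[Theorem 5.5]{Wa13}, which is stated there for Fr\'echet fibres. The scalar case belongs to the theory of $C^\infty$-rings (cf.\ Moerdijk and Reyes \cite{MR86}). We use the straight-line homotopy from Hadamard's lemma, but we differentiate it in the quotient algebra instead of integrating it. For this reason no completeness is needed.

An \emph{algebra bundle} $\bA\to M$ with fibre a locally convex algebra $A$ is a smooth bundle with charts $U_i\times A\to\bA_{U_i}$ that are algebra isomorphisms on the fibres. The algebra $\Gamma\bA$ of smooth sections carries the initial topology for the local representatives $s\mapsto s_i\in C^\infty(U_i,A)$. For open $U\subseteq M$, we topologize $\Gamma\bA_U$ by the restricted charts. By Remark \ref{families}, elements of $C^\infty(\R^\ell,\Gamma\bA)$ are smooth families $F(t,m)\in\bA_m$, and smoothness and continuity can be checked on local representatives.

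\begin{theorem}\label{restriction}
\emph{(Localization of sections).} Let $\bA\to M$ be an algebra bundle whose fibre is any locally convex algebra. Let $f_1,\dots,f_\ell\in C^\infty(M,\R)$, let $U:=\{f_1\cdots f_\ell\neq0\}$, and put $r:=(1/f_1,\dots,1/f_\ell):U\to\R^\ell$. Then
\[
\phi:(\Gamma\bA)_{\{f_1,\dots,f_\ell\}}\to\Gamma\bA_U,\qquad \phi([F])(m):=F(r(m),m),
\]
is an isomorphism of locally convex algebras.
\end{theorem}

\begin{proof}
Put $B:=C^\infty(\R^\ell,\Gamma\bA)$ and $h_j(t,m):=1-t_jf_j(m)$. Substituting $t=r(m)$ is a continuous homomorphism $B\to\Gamma\bA_U$ by the chain rule, and it annihilates each $h_j$. So $\phi$ is a well-defined continuous homomorphism. We construct its inverse.

(i) Choose $b\in C^\infty(\R,\R)$ equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$, and put $\rho:=\prod_j b\circ h_j$. Since $h_j=1$ wherever $f_j=0$, we have $\supp\rho\subseteq\R^\ell\times U$. Products with $\rho$ therefore extend smoothly by zero from $\R^\ell\times U$ to $\R^\ell\times M$. In particular,
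\[
E:\Gamma\bA_U\to B,\qquad (Es)(t,m):=\rho(t,m)s(m),
\]
is a well-defined linear map. It is continuous by the Leibniz rule, because $\supp\rho$ meets each compact set in a compact subset of $\R^\ell\times U$. From $\rho(r(m),m)=1$ we get $\phi([Es])=s$.

(ii) The function $(1-b(x))/x$ extends smoothly to $\R$. Hence $1-b\circ h_j$ is a multiple of $h_j$ in $B$, and $[\rho]=1$.

(iii) For $F\in B$ and $\lambda\in\R$, put
\[
F_\lambda(t,m):=\rho(t,m)\,F\bigl(t+\lambda(r(m)-t),m\bigr).
\]
This is a smooth curve in $B$ with $F_0=\rho F$ and $F_1=E\phi([F])$. Since $r_j-t_j=h_j/f_j$, we have
\[
\frac{d}{d\lambda}F_\lambda=\sum_{j=1}^\ell h_jG_{j,\lambda},\qquad
G_{j,\lambda}(t,m):=\frac{\rho(t,m)}{f_j(m)}\,(\partial_{t_j}F)\bigl(t+\lambda(r(m)-t),m\bigr),
\]
and $G_{j,\lambda}\in B$ after extension by zero. Thus $\lambda\mapsto[F_\lambda]$ has derivative zero. Continuous linear functionals separate the points of the quotient, so this curve is constant. Together with (ii), this gives
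\[
[F]=[F_0]=[F_1]=[E\phi([F])].
\]
Hence $\pi\circ E$ is a continuous two-sided inverse of $\phi$.
\end{proof}

\section{The Spectrum of Sections as a Finite Covering}\label{seccover}

In this last section we prove \cite[Theorem 6.14]{Wa13} without forming the bundles of radicals and of semisimple quotients. The idea that a character factors through a fibre is familiar from bundles of Banach algebras (cf.\ \cite{KR94}).

\begin{theorem}
\emph{(The spectrum as a covering).} Let $\bA\to M$ be an algebra bundle with finite-dimensional commutative fibre $A$. Then $\Gamma_{\Gamma\bA}$ is a covering of $M$ whose fibre over $m$ is $\Gamma_{\bA_m}$. It has $\dim(A/\rad A)$ sheets.
\end{theorem}

\begin{proof}
(i) The maximal ideals of $A$ are the kernels of its characters. By the Chinese Remainder Theorem, $\Gamma_A$ is finite, hence discrete, and has $\dim(A/\rad A)$ points.

(ii) By Lemma \ref{char}, the rule $\chi(f\cdot1)=f(\kappa(\chi))$ for $f\in C^\infty(M)$ defines a continuous map $\kappa:\Gamma_{\Gamma\bA}\to M$. Around a given point, choose a bundle chart over $U$ and a smooth function $\varphi$ which is supported in $U$ and equals $1$ on an open neighbourhood $V$ of the point. We identify sections over $U$ with $A$-valued functions. Fix a basis $(e_j)$ of $A$, and write $s|_U=\sum_js^je_j$ for $s\in\Gamma\bA$. After extension by zero,
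\[
\varphi^2s=\sum_j(\varphi s^j)(\varphi e_j)\quad\text{in }\Gamma\bA.
\]
If $m:=\kappa(\chi)\in V$, applying $\chi$ gives $\chi(s)=\lambda_\chi(s(m))$, where $\lambda_\chi(a):=\chi(\varphi a)$. Since $s\mapsto s(m)$ is a surjective homomorphism onto $A$, the functional $\lambda_\chi$ is a character. Therefore
\[
\chi\mapsto(\kappa(\chi),\lambda_\chi)\qquad\text{and}\qquad(m,\lambda)\mapsto\bigl(s\mapsto\lambda(s(m))\bigr)
\]
are mutually inverse maps between $\kappa^{-1}(V)$ and $V\times\Gamma_A$. Both are continuous for the topologies of pointwise convergence.
\end{proof}

The number of sheets agrees with \cite[Theorem 6.14]{Wa13}. The number $\dim A$, announced in the introduction of that paper, is correct when $A$ is semisimple.

\appendix
\section{Smooth Maps into Function Spaces}

We record the standard exponential law and its meaning for sections.

\begin{lemma}\label{exp}
\emph{(Exponential law; \cite[Proposition I.2 and Lemma A.3]{NW08}).} Let $N$ be a finite-dimensional manifold, $E$ a locally convex space and $X$ a manifold modelled on a locally convex space. The evaluation map $C^\infty(N,E)\times N\to E$ is smooth. A map $\phi:X\to C^\infty(N,E)$ is smooth if and only if $(x,y)\mapsto\phi(x)(y)$ is smooth. For finite-dimensional $X$, the resulting bijection $C^\infty(X,C^\infty(N,E))\to C^\infty(X\times N,E)$ is an isomorphism of locally convex spaces.
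\end{lemma}

\begin{remark}\label{families}
(Families of sections). The local representatives embed $\Gamma\bA$ into $\prod_iC^\infty(U_i,A)$. The image is closed, since it is defined by the pointwise compatibility conditions on overlaps. A map into a closed subspace is smooth exactly when it is smooth into the ambient space. Hence, for finite-dimensional $X$, Lemma \ref{exp} identifies $C^\infty(X,\Gamma\bA)$ topologically with the space of compatible families in $\prod_iC^\infty(X\times U_i,A)$. Taking $X=\R\times\R^\ell$ gives the same description of smooth curves in $C^\infty(\R^\ell,\Gamma\bA)$.
\end{remark}

\end{document}
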